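\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widetilde{\varepsilon}}
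\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\int_{-\pi}^{\pi}#1\,\frac{\dd\theta}{2\pi}}
\newcommand{\nm}[1]{[\![\,#1\,]\!]}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{STEP #1}}\\}

\begin{document}
\title[Uniform propagation of chaos for the thermostatted Kac model]{Uniform in Time Propagation of Chaos with Optimal Rates for the Thermostatted Kac Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kac's $N$-particle model driven by a constant force field, with a Gaussian thermostat that keeps the energy fixed. For every field strength, and with no moment assumption, we prove that chaos propagates uniformly in time. For product data with a finite fourth moment the error is of order $N^{-1/2}$ for the empirical measure and of order $1/N$ for smooth observables, uniformly in time. These rates are optimal, and the fourth moment is necessary for the first. The nonequilibrium steady state is chaotic with the same rates, and it attracts all initial data at an exponential rate that is uniform for large $N$.
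\end{abstract}
\maketitle

\section{Introduction}
\noindent
The Boltzmann equation describes a dilute gas through the distribution of one particle. It rests on the assumption that two particles which are about to collide are independent. Kac~\cite{kac} proposed a stochastic model in which this assumption can be justified. The state is a vector $\V=(v_1,\dots,v_N)\in\R^N$, $N\ge2$, of one-dimensional velocities. At the times of a Poisson process of intensity $N$, a pair $i<j$ and an angle $\theta\in[-\pi,\pi)$ are drawn uniformly, and $(v_i,v_j)$ is replaced by
\[
(v_i',v_j')=(v_i\cos\theta+v_j\sin\theta,\ v_j\cos\theta-v_i\sin\theta).
\]
Call the new vector $R_{ij}(\theta)\V$. Each particle collides at rate $2$, the sphere $\s_N=\{\V:\sum v_i^2=N\}$ is invariant, and the generator is
\[
\K\Phi(\V)=\frac{2}{N-1}\sum_{i<j}\av{\big[\Phi(R_{ij}(\theta)\V)-\Phi(\V)\big]}.
\]
Asymptotic independence is expressed by the following notion.

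\begin{definition}
Let $f$ be a probability measure on $\R$. A sequence of symmetric probability measures $W_N$ on $\R^N$ is \emph{$f$-chaotic} if, for each $k$, the $k$-th marginal $f^N_k$ of $W_N$ converges weakly to $f^{\otimes k}$ as $N\to\infty$.
\end{definition}

Kac showed that chaos at time zero implies chaos at each fixed later time. A result of this kind gives no information on the steady state. This matters for driven systems, whose steady state is not explicit. Our purpose is to find the size of the error, uniformly over all times, for the Kac model driven by a thermostatted field.

\subsection{The thermostatted Kac master equation}
Fix a field strength $E>0$, and let $\one=(1,\dots,1)$. Between collisions the velocities now obey
\begin{equation}\label{flow}
\frac{\dd\V}{\dd t}=\mathbf F(\V)=E\Big(\one-\frac JU\V\Big),\qquad
J=\frac1N\sum_{i=1}^Nv_i,\qquad U=\frac1N\sum_{i=1}^Nv_i^2 .
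\end{equation}
We put $\mathbf F(0)=0$. The energy $U$ is conserved, and $|J|\le\sqrt U$. The law $W_N(t)$ of $\V_t$ solves the master equation
\begin{equation}\label{master}
\partial_tW_N+\nabla\cdot(\mathbf FW_N)=\K W_N .
\end{equation}
The corresponding kinetic equation is
\begin{equation}\label{kinetic}
\partial_tf_t+E\,\partial_v\big((1-\zeta(t)v)f_t\big)=2\big(Q^+(f_t)-f_t\big),\qquad \zeta(t)=\int v\,f_t(\dd v),
\end{equation}
where $Q^+(f)$ is the law of $v\cos\theta+w\sin\theta$ when $v,w\sim f$ and $\theta$ are independent. We do not require any of these measures to have a density. Equation~\eqref{kinetic} and its stationary states were studied by Wennberg and Wondmagegne~\cite{ww1,ww2}, and by Bagland~\cite{bagland} without angular cutoff.

Propagation of chaos for \eqref{master} is due to Carlen, Mustafa and Wennberg~\cite{cmw}, who built on the work~\cite{bcelm} on collisions with scatterers. They assume a sixth moment and a quantitative factorization of the initial data, and prove that $f_2^N(t)\to f_t^{\otimes2}$ for each fixed $t$. Their comparison with a quenched process has an error $N^{-1/8}$, with a constant that grows at least exponentially in $t$. We know of no estimate for this model that is uniform in time. Such estimates were obtained by Cortez~\cite{cortez} for the Kac model without a field, and by Cortez and Tossounian~\cite{ct1,ct2} for other thermostats. They are of order $N^{-1/3}$ in the squared $2$-Wasserstein distance, when more than four moments are finite. For Gaussian thermostats with scatterers, see also \cite{bl} on the steady state in the small field limit, and \cite{castorrini} on a deterministic mean field limit.

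Let $\mu_t=\frac1N\sum_i\delta_{v_i(t)}$, and let $\W_p$ be the $p$-Wasserstein distance. Our main result, Theorem~\ref{thm:main}, applies to product data with unit energy and a finite fourth moment, and to their projections onto $\s_N$. For every $E>0$ it gives
\[
\sup_{t\ge0}\E\,\W_1(\mu_t,f_t)\le\frac{C}{\sqrt N},\qquad
\sup_{t\ge0}\Big|\int\phi\,\dd f_k^N(t)-\int\phi\,\dd f_t^{\otimes k}\Big|\le\frac{C_\phi}N
\]
for $\phi$ with bounded first and second derivatives. It also gives $\E\,\W_2(\mu_t,f_t)^2\le C(N^{-1}\log N)^{1/2}$. None of these rates can be improved, and for product data the first holds \emph{if and only if} the fourth moment is finite. With no moment assumption at all, every chaotic sequence on $\s_N$ remains chaotic uniformly in time (Theorem~\ref{thm:general}). The steady state satisfies the same bounds as the product data (Theorem~\ref{thm:steady}). On the other hand, the uniform $1/N$ bound is false in total variation when the field is strong, however smooth the data are (Proposition~\ref{prop:tv}). Our constants depend on $E$, and we do not control them as $E\to0$ or $E\to\infty$.

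The proofs exploit the fact that the thermostat acts as a friction of strength
\[
\gamma=\sqrt{1+E^2}-1>0 .
\]
We treat $\mu_t-f_t$ as the solution of a linear equation forced by a martingale, as Norris~\cite{norris} did for hard spheres. This equation is contracting in a metric of Zolotarev's type~\cite{zolotarev}; the use of weak metrics for the Kac gain term goes back to~\cite{gtw}. It need not be contracting in $\W_1$. To reach $\W_1$ without losing a power of $N$, we show that the field keeps mass away from $v=0$, and that collisions then regularize the test functions. The rate $1/N$ comes from a second order expansion around $f_t$, in the spirit of~\cite{mm,dt}. Finally, as in \cite{bcelm,cmw}, we run two processes with the same collisions. On $\s_N$ the flow \eqref{flow} consists of M\"obius transformations, a structure familiar from Kuramoto models~\cite{lipton}, and this gives an exact formula for the distance between the two paths.

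Section~2 contains bounds on the kinetic equation, the current and the fourth moment. In Section~3 we estimate $\mu_t-f_t$ for arbitrary initial data. Section~4 compares two copies of the process. The results on propagation of chaos are stated and proved in Section~5, and their optimality is discussed in Section~6.

\section{The kinetic equation, the current and the moments}
\noindent
From now on $C$ and $c$ are positive constants that depend only on $E$ and may change from line to line. We write $\la\phi,\mu\ra=\int\phi\,\dd\mu$. The measure $\mu_t^{(k)}$ is the law of $k$ of the $N$ velocities, sampled without replacement. For a function $\phi$ on $\R$, let
\[
K\phi(v,w)=\av{\phi(v\cos\theta+w\sin\theta)}=\av{\phi(r\cos\theta)},\qquad r=\sqrt{v^2+w^2}.
\]
The function $K\phi$ is symmetric and even in each variable, and it is constant if $\phi$ is affine. Moreover, $\la\phi,Q^+(f)\ra=\la K\phi,f\otimes f\ra$.

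If $h$ is a signed measure with total mass zero and finite second moment, we put $H(x)=h((x,\infty))$. Then $\la\phi,h\ra=\int\phi'H\,\dd x$ for $\phi\in C^1$ with $\phi'$ of at most linear growth. For $1\le q\le2$ let
\[
\|h\|_q=\int(1+|x|)^{q-1}|H(x)|\,\dd x=\sup\big\{\la\phi,h\ra:\ \phi\in C^1,\ |\phi'(v)|\le(1+|v|)^{q-1}\big\}.
\]
The monotone coupling and the inequality $|x-y|^2\le2\big|x|x|-y|y|\big|$ give (see \cite{bobkov})
\begin{equation}\label{wass}
\W_1(\mu,f)=\|\mu-f\|_1,\qquad \W_2(\mu,f)^2\le4\|\mu-f\|_2 .
\end{equation}

\subsection{The kinetic equation}
We always assume that $\la v^2,f_0\ra\le1$. Strict inequality is allowed because a chaotic sequence on $\s_N$ may lose energy in the limit. Testing \eqref{kinetic} with $v$ gives
\begin{equation}\label{riccati}
\zeta'=E-E\zeta^2-2\zeta,\qquad\zeta(0)=\la v,f_0\ra .
\end{equation}
The positive equilibrium is $\zeta_*=\gamma/E\in(0,1)$. The characteristics of \eqref{kinetic} are
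\[
S_{t,s}v=\alpha_{t,s}v+\beta_{t,s},\qquad\alpha_{t,s}=e^{-E\int_s^t\zeta},\qquad\beta_{t,s}=E\int_s^t\alpha_{t,\tau}\,\dd\tau .
\]
By a solution of \eqref{kinetic} we mean a family of probability measures satisfying the mild form
\begin{equation}\label{mild}
f_t=e^{-2t}(S_{t,0})_\#f_0+2\int_0^te^{-2(t-s)}(S_{t,s})_\#Q^+(f_s)\,\dd s ,
\end{equation}
with $\zeta$ given by \eqref{riccati}. Here $\#$ denotes push-forward.

\begin{lemma}\label{lem:kinetic}
There is a unique solution. It satisfies $\la v,f_t\ra=\zeta(t)$ and
\[
1-\la v^2,f_t\ra=\alpha_{t,0}^2\big(1-\la v^2,f_0\ra\big),\quad|\zeta(t)-\zeta_*|\le2e^{-t},\quad\alpha_{t,s}\le Ce^{-\gamma(t-s)},\quad0\le\beta_{t,s}\le C.
\]
Furthermore, there is $\rho=\rho(E)>0$ such that $f_t([\rho,\infty))\ge9/20$ for all $t\ge2$.
\end{lemma}
\begin{proof}
The interval $[-1,1]$ is invariant for \eqref{riccati}. On it $\zeta'=-(2+E(\zeta+\zeta_*))(\zeta-\zeta_*)$, and $2+E(\zeta+\zeta_*)\ge2+\gamma-E\ge1$. This gives the bounds on $\zeta$, $\alpha$ and $\beta$.

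The map $Q^+$ is $2$-Lipschitz in total variation and preserves the second moment. Hence Picard iteration in \eqref{mild} yields a unique solution, with a locally bounded second moment. Its mean $m$ solves $m'=E(1-\zeta m)-2m$, so $m=\zeta$. Its energy $u$ then solves $u'=2E\zeta(1-u)$.

Let $\tau=1/50$ and $\rho=E\tau e^{-E\tau}$. Since $|\zeta|\le1$, we have $\beta_{t,s}\ge\rho$ for $s\le t-\tau$, and then $S_{t,s}$ maps $[0,\infty)$ into $[\rho,\infty)$. As $Q^+(f_s)$ is even, \eqref{mild} gives $f_t([\rho,\infty))\ge\frac12(e^{-2\tau}-e^{-2t})\ge9/20$ for $t\ge2$.
\end{proof}

The friction enters our estimates through the following form of Gronwall's lemma.

\begin{lemma}\label{lem:gronwall}
Let $1\le q\le2$ and $0\le a(s)\le4$. If $X\ge0$ is locally bounded and
\[
X(t)\le A+\int_0^ta(s)e^{-2(t-s)}\alpha_{t,s}^qX(s)\,\dd s ,
\]
then $X(t)\le A+4A\int_0^te^{\int_s^t(a-2)}\alpha_{t,s}^q\,\dd s$. In particular, if $a(s)\le\bar a<2+q\gamma$ for $s\ge2$, then $\sup_tX(t)\le CA/(2+q\gamma-\bar a)+A$.
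\end{lemma}
\begin{proof}
Apply the usual Gronwall lemma to $e^{2t}\alpha_{t,0}^{-q}X(t)$, and use Lemma~\ref{lem:kinetic}.
\end{proof}

\subsection{The current and the fourth moment}
Let $\V_0$ be any random vector, independent of the collisions. We put
\[
h_t=\mu_t-f_t,\qquad D_t=J_t-\zeta(t)=\la v,h_t\ra,\qquad\kappa_t=J_t/U,\qquad m_4(t)=\la v^4,\mu_t\ra .
\]
Most of the work is done on the event
\[
G=\big\{|U-1|\le\min\{\tfrac12,\tfrac1{2E}\}\big\},
\]
which depends only on $\V_0$. We write $\E_GX=\E[X1_G]$ and $\nm X=(\E_GX^2)^{1/2}$. Note that
\begin{equation}\label{offG}
1+U\le C(U-1)^2\qquad\text{outside }G .
\end{equation}

Let $a_q=\av{|\cos\theta|^q}$. Since $4a_2=2<2+2\gamma$, we can fix $\sigma=\sigma(E)\in(1,2)$ with
\begin{equation}\label{sigma}
4a_\sigma<2+\sigma\gamma .
\end{equation}
The initial error is measured by
\begin{equation}\label{eps}
\eps^2=\frac{1+\E\,m_4(0)}N+\E(U-1)^2+\E\|h_0\|_\sigma^2 .
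\end{equation}

\begin{lemma}\label{lem:current}
For all $t\ge0$,
\[
\nm{D_t}^2+\nm{\kappa_t-\zeta(t)}^2\le C\big(N^{-1}+\E(U-1)^2+\E\|h_0\|_1^2\big)\le C\eps^2 .
\]
\end{lemma}
\begin{proof}
We have $\K J=-2J$ and $\mathbf F\cdot\nabla J=E-EJ^2/U$. Hence
\begin{equation}\label{eqD}
\dd D=\Big[-\big(2+E(J+\zeta)\big)D+EJ^2\,\frac{U-1}U\Big]\dd t+\dd B ,
\end{equation}
where $B$ is the martingale of compensated jumps of $J$. The angular mean of $(v'+w'-v-w)^2$ is $v^2+w^2+(v+w)^2$. So the predictable quadratic variation of $B$ has a derivative $\Gamma$ with
\begin{equation}\label{Gamma}
2U/N\le\Gamma\le6U/N .
\end{equation}
On $G$ we have $E|J|\le E+\frac14$. Since $1+\gamma\ge E$, it follows that $2+E(J+\zeta)\ge\frac34-2Ee^{-t}$. Using also $J^2\le U$, we get
\[
\frac{\dd}{\dd t}\E_GD^2\le-(1-4Ee^{-t})\,\E_GD^2+2E^2\,\E(U-1)^2+\frac9N .
\]
The lemma follows, because $|D_0|\le\|h_0\|_1$ and $\kappa-\zeta=(D-\zeta(U-1))/U$.
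\end{proof}

\begin{lemma}\label{lem:moment}
For all $t\ge0$, $\ \E_G\,m_4(t)\le CN\eps^2$.
\end{lemma}
\begin{proof}
The angular mean of $(r\cos\theta)^4$ is $\frac38r^4$, so
\[
\frac{\dd}{\dd t}\E_Gm_4=\E_G\Big[4E\la v^3,\mu_t\ra-4E\kappa m_4-\tfrac12m_4+\tfrac32\la v^2w^2,\mu_t^{(2)}\ra\Big].
\]
We have $|\la v^3,\mu_t\ra|\le\sqrt{Um_4}$ and $\la v^2w^2,\mu_t^{(2)}\ra\le U^2$, and $|\kappa|\le\sqrt2$ on $G$. Hence
\[
\frac{\dd}{\dd t}\E_Gm_4\le-\tfrac14\E_Gm_4+C+C\,\E_G\big[m_41_{\{J<0\}}\big].
\]
Choose $t_0=t_0(E)$ such that $\zeta\ge\zeta_*/2$ for $t\ge t_0$. On $[0,t_0]$ we bound the indicator by $1$ and use Gronwall's lemma. For $t\ge t_0$ we use $m_4\le NU^2$ and $1_{\{J<0\}}\le4D^2/\zeta_*^2$. By Lemma~\ref{lem:current}, the last term is then at most $CN\eps^2$.
\end{proof}

\section{Uniform estimates for the empirical measure}
\noindent
Let $\cD=\{\phi\in C^2(\R):|\phi'(0)|\le1,\ |\phi''|\le1\}$. To control the mean of $h_t$ we need the larger quantity
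\begin{equation}\label{teps}
\teps^{\,2}=\eps^2+\sup_{|\chi'(v)|\le1+|v|}\E\la\chi,h_0\ra^2+\sup_{\phi\in\cD}\big|\E\la\phi,h_0\ra\big| .
\end{equation}
The following theorem is the core of the paper.

\begin{theorem}\label{thm:stab}
For every $N\ge2$, every initial law and all $t\ge0$,
\begin{align}
\E\|h_t\|_1^2&\le C\eps^2,\label{stab1}\\
\E\|h_t\|_2&\le C\big(\eps\sqrt{\log N}+\eps^2+\E\|h_0\|_2\big).\label{stab2}
\end{align}
If $\la v^2,f_0\ra=1$, then also
\begin{equation}\label{stab3}
\sup_{\phi\in\cD}\big|\E\la\phi,h_t\ra\big|\le C\teps^{\,2}.
\end{equation}
\end{theorem}

The regularizing effect of a collision is contained in an elementary lemma.

\begin{lemma}\label{lem:circle}
Let $b$ be measurable with $|b|\le1$, let $j\in\{1,2\}$, and put $A_j(r)=\av{\cos^j\theta\;b(r\cos\theta)}$. Then
\[
|A_j(r)-A_j(r')|\le2\sqrt{1-(r'/r)^2}\qquad\text{for }0\le r'\le r,\ r>0 .
\]
\end{lemma}
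\begin{proof}
The case $r'=0$ is trivial. Otherwise write $A_j(r)=\int b\,k_r\,\dd x$, where $k_r(x)=(x/r)^j/(\pi\sqrt{r^2-x^2})$ for $|x|<r$ and $k_r(x)=0$ elsewhere. The kernels $k_r$ and $k_{r'}$ have the same $L^1$ norm. On $|x|<r'$ they have the same sign, and $|k_{r'}|\ge|k_r|$. Hence
\[
\int|k_r-k_{r'}|=2\int_{r'<|x|<r}|k_r|\le\frac4\pi\arccos\frac{r'}r\le2\sqrt{1-(r'/r)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We have $\|h_t\|_1^2+\|h_t\|_2\le C(1+U)$. By \eqref{offG}, the complement of $G$ contributes at most $C\eps^2$ to each of the three left hand sides, so we may replace $\E$ by $\E_G$. The same bound shows that the quantities to which we apply Lemma~\ref{lem:gronwall} are bounded. All suprema over test functions may be taken over countable families. The proof has five steps.

\step1
We derive the equation for $h_t$ and estimate its martingale part. Fix $t$ and $\phi\in C^1$ with $|\phi'|\le1+|v|$. Put $\phi_s=\phi\circ S_{t,s}$, so that $\partial_s\phi_s+E(1-\zeta v)\phi_s'=0$ and $|\phi_s'|\le C(1+|v|)$. For any test function $\psi$, the drift of $\la\psi,\mu_s\ra$ is
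\[
E\la(1-\kappa_sv)\psi',\mu_s\ra+2\la K\psi,\mu_s^{(2)}\ra-2\la\psi,\mu_s\ra .
\]
Apply Dynkin's formula to $e^{-2(t-s)}\la\phi_s,\mu_s\ra$ and subtract \eqref{mild}. Since $K\phi_s$ is symmetric, we obtain
\begin{equation}\label{duhamel}
\la\phi,h_t\ra=e^{-2t}\la\phi_0,h_0\ra+\la\phi,\M_t\ra+\int_0^te^{-2(t-s)}\Big[2\big\la K\phi_s,h_s\otimes(\mu_s+f_s)\big\ra+\cR_s\Big]\dd s,
\end{equation}
where
\begin{equation}\label{rest}
\cR_s=-E(\kappa_s-\zeta(s))\la v\phi_s',\mu_s\ra+\frac2{N-1}\Big(\la K\phi_s,\mu_s\otimes\mu_s\ra-\la K\phi_s(v,v),\mu_s\ra\Big).
\end{equation}
On $G$ the second term of \eqref{rest} is at most $C/N$ in absolute value, and
\begin{equation}\label{restbound}
|\cR_s|\le C\big(|\kappa_s-\zeta(s)|+N^{-1}\big)\qquad\text{uniformly in }\phi .
\end{equation}

The random signed measure $\M_t$ in \eqref{duhamel} is the sum of $e^{-2(t-s)}(S_{t,s})_\#(\mu_s-\mu_{s-})$ over the collision times $s\le t$, minus its compensator. It has total mass zero. Write $\Delta\psi=\psi(v')+\psi(w')-\psi(v)-\psi(w)$. For every deterministic, locally bounded $\phi$ we have $\E_G\la\phi,\M_t\ra=0$ and
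\begin{equation}\label{isometry}
\E_G\la\phi,\M_t\ra^2=\frac1N\int_0^te^{-4(t-s)}\,\E_G\Big\la\av{(\Delta\phi_s)^2},\ \mu_s^{(2)}\Big\ra\,\dd s .
\end{equation}
If $|\phi'|\le1+|v|$, then $|\Delta\phi_s|\le C(1+r^2)$, and Lemma~\ref{lem:moment} gives
\begin{equation}\label{mart0}
\nm{\la\phi,\M_t\ra}\le C\eps .
\end{equation}
Next take $\phi=1_{(x,\infty)}$. The four velocities in a collision lie in $[-r,r]$, so $\Delta\phi_s=0$ unless $1+|x|\le C(1+r)$. Therefore, on $G$, the function $\mathcal H_t(x)=\M_t((x,\infty))$ vanishes for $|x|>C\sqrt N$. Moreover, \eqref{isometry} gives, for $p=2$ and $p=4$,
\[
\E_G\int(1+|x|)^{p-1}\mathcal H_t(x)^2\,\dd x\le\frac CN\sup_s\E_G\la1+|v|^p,\mu_s\ra .
\]
We apply the Cauchy--Schwarz inequality in $x$. With $p=4$, Lemma~\ref{lem:moment} and $\sigma<2$ we get the first two bounds below, and with $p=2$ we get the third:
\begin{equation}\label{mart}
\nm{\|\M_t\|_\sigma}\le C\eps,\qquad\nm{\|\M_t\|_2}\le C\eps\sqrt{\log N},\qquad\nm{\|\M_t\|_1}\le C\sqrt{\frac{\log N}N}.
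\end{equation}

\step2
We bound $h_t$ in a weak norm. For $1<q\le2$ let
\[
\cC_q=\{\phi\in C^1:\ \phi'(0)=0,\ |\phi'(x)-\phi'(y)|\le|x-y|^{q-1}\},
\]
and put $d(h)=\sup_{\phi\in\cC_\sigma}\la\phi,h\ra$. Then $d(h)\le\|h\|_\sigma$. We use two facts.

First, if $\phi\in\cC_q$, then $\phi_s$ is the sum of an affine function and $\alpha_{t,s}^q\widetilde\phi$, with $\widetilde\phi\in\cC_q$. The affine part does not contribute to the collision term in \eqref{duhamel}.

Second, for each $w$,
\begin{equation}\label{gain}
K\widetilde\phi(\cdot,w)\in a_q\,\cC_q .
\end{equation}
Indeed, this function is even, and its derivative is $\av{\cos\theta\;\widetilde\phi'(v\cos\theta+w\sin\theta)}$.

For $\phi\in\cC_\sigma$ these facts give $|\la K\phi_s,h_s\otimes(\mu_s+f_s)\ra|\le2a_\sigma\alpha_{t,s}^\sigma d(h_s)$. Also $|\la\phi_0,h_0\ra|\le C\|h_0\|_\sigma$. We take the supremum over $\phi$ in \eqref{duhamel}, and use \eqref{restbound}, \eqref{mart} and Lemma~\ref{lem:current}:
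\[
\nm{d(h_t)}\le C\eps+4a_\sigma\int_0^te^{-2(t-s)}\alpha_{t,s}^\sigma\nm{d(h_s)}\,\dd s .
\]
By \eqref{sigma} and Lemma~\ref{lem:gronwall},
\begin{equation}\label{weak}
\sup_t\nm{d(h_t)}\le C\eps .
\end{equation}

\step3
We pass from $d$ to $\W_1$. Let $|\phi'|\le1$, so that $\phi_s=\alpha_{t,s}\psi$ with $|\psi'|\le1$. The function $u_w(v)=\partial_vK\psi(v,w)$ is odd and bounded by $a_1=2/\pi$. Hence, for every $w$,
\begin{equation}\label{crude}
|\la K\psi(\cdot,w),h_s\ra|\le\tfrac2\pi\|h_s\|_1 .
\end{equation}
By itself this only gives $a(s)=8/\pi>2$ in Lemma~\ref{lem:gronwall}, which is too large when $E$ is small.

Suppose now that $|w|\ge\rho$, with $\rho$ from Lemma~\ref{lem:kinetic}. We have $u_w(v)=(v/r)A_1(r)$, where $A_1$ is as in Lemma~\ref{lem:circle} with $b=\psi'$. Here $r\ge\rho$, and as functions of $v$, $r$ is $1$-Lipschitz and $v/r$ is $\rho^{-1}$-Lipschitz. By Lemma~\ref{lem:circle}, $u_w$ has a modulus of continuity that depends only on $\rho$. We convolve it with an even mollifier, chosen depending only on $\rho$, and obtain an odd function $\bar u_w$ with
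\[
|u_w-\bar u_w|\le\tfrac1{100},\qquad|\bar u_w|\le1,\qquad|\bar u_w'|\le C .
\]
A primitive of $\bar u_w$ belongs to $C\,\cC_\sigma$. Therefore
\begin{equation}\label{fine}
|\la K\psi(\cdot,w),h_s\ra|\le\tfrac1{100}\|h_s\|_1+C\,d(h_s)\qquad\text{for }|w|\ge\rho .
\end{equation}

For $s\ge2$ we have $f_s((-\rho,\rho))\le11/20$. We use \eqref{crude} for the integral against $\mu_s$ and for the integral against $f_s$ over $(-\rho,\rho)$, and \eqref{fine} for the rest. Since $\frac2\pi\big(1+\frac{11}{20}\big)+\frac1{100}<1$, we get
\[
|\la K\psi,h_s\otimes(\mu_s+f_s)\ra|\le\|h_s\|_1+C\,d(h_s)\qquad\text{for }s\ge2 .
\]
Together with \eqref{duhamel} and \eqref{weak}, this yields
\[
\nm{\|h_t\|_1}\le C\eps+\int_0^ta(s)e^{-2(t-s)}\alpha_{t,s}\nm{\|h_s\|_1}\,\dd s ,
\]
with $a(s)=8/\pi$ for $s<2$ and $a(s)=2$ for $s\ge2$. Lemma~\ref{lem:gronwall} proves \eqref{stab1}.

\step4
We treat test functions of quadratic growth. If $|\chi'|\le A|v|+A'$, then by truncating $\chi'$ we can write $\chi$ as a sum of two $C^1$ functions whose derivatives are bounded by $A|v|$ and by $A'$. Let $\mathcal X=\{\chi\in C^1:|\chi'(v)|\le|v|\}$. For $\chi\in\mathcal X$ we have $|\chi_s'|\le\alpha_{t,s}^2|v|+C$. So $\chi_s$ is the sum of $\alpha_{t,s}^2\widetilde\chi_s$, with $\widetilde\chi_s\in\mathcal X$, and a $C$-Lipschitz function. By \eqref{crude}, the latter contributes at most $C\|h_s\|_1$ to the collision term.

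Let $A_2$ be as in Lemma~\ref{lem:circle} with $b(x)=\widetilde\chi_s'(x)/x$. Then $\partial_vK\widetilde\chi_s(v,w)=vA_2(r)$ and $|A_2|\le\frac12$. Hence $\bar\chi_s=2K\widetilde\chi_s(\cdot,0)$ belongs to $\mathcal X$, and
\[
\big|\partial_v\big[K\widetilde\chi_s(v,w)-K\widetilde\chi_s(v,0)\big]\big|=|v|\,\big|A_2(r)-A_2(|v|)\big|\le\frac{2|v||w|}r\le2|w| .
\]
On $G$ the measure $\mu_s+f_s$ has a bounded first moment, so \eqref{duhamel} becomes
\begin{equation}\label{quad}
\la\chi,h_t\ra=e^{-2t}\la\chi_0,h_0\ra+\la\chi,\M_t\ra+2\int_0^te^{-2(t-s)}\alpha_{t,s}^2\la\bar\chi_s,h_s\ra\,\dd s+\mathcal E .
\end{equation}
Here $|\mathcal E|\le C\int_0^te^{-2(t-s)}(\|h_s\|_1+|\kappa_s-\zeta(s)|+N^{-1})\,\dd s$. This bound does not depend on $\chi$, and its norm $\nm\cdot$ is at most $C\eps$.

We use \eqref{quad} in two ways. In both we apply Lemma~\ref{lem:gronwall} with $a=2$ and $q=2$. Taking first the supremum over $\chi\in\mathcal X$ and then the expectation, and using \eqref{mart}, we get
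\[
\E_G\int|x||H_t(x)|\,\dd x\le C\big(\E\|h_0\|_2+\eps\sqrt{\log N}\big).
\]
With \eqref{stab1} this proves \eqref{stab2}. Next we take first the norm $\nm\cdot$ and then the supremum. Since $\bar\chi_s$ is deterministic, \eqref{mart0} shows that $Y(t)=\sup_{\chi\in\mathcal X}\nm{\la\chi,h_t\ra}$ satisfies $Y(t)\le C\teps+2\int_0^te^{-2(t-s)}\alpha_{t,s}^2Y(s)\,\dd s$. Hence $Y\le C\teps$, and with \eqref{stab1},
\begin{equation}\label{quadbound}
\nm{\la\chi,h_t\ra}\le C\teps\qquad\text{for every deterministic $\chi$ with }|\chi'|\le1+|v| .
\end{equation}

\step5
We estimate the mean. Now $U-1=\la v^2,h_0\ra$. By \eqref{offG} and \eqref{teps}, the quantities $|\E_G(U-1)|$ and $\sup_{\cD}|\E_G\la\phi,h_0\ra|$ are at most $C\teps^{\,2}$. Taking expectations in \eqref{eqD} gives
\begin{equation}\label{meanD}
\frac{\dd}{\dd t}\E_GD=-(2+2E\zeta)\,\E_GD-E\,\E_GD^2+E\,\E_G\Big[J^2\,\frac{U-1}U\Big].
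\end{equation}
On $G$ we have
\[
J^2\,\frac{U-1}U=\zeta^2(U-1)+O\big(D^2+(U-1)^2\big),\qquad\kappa-\zeta=D-\zeta(U-1)+O\big(D^2+(U-1)^2\big).
\]
The propagator of \eqref{meanD} is $e^{-2(t-s)}\alpha_{t,s}^2$, so Lemma~\ref{lem:current} yields
\begin{equation}\label{biasD}
|\E_GD_t|+|\E_G(\kappa_t-\zeta(t))|\le C\teps^{\,2}.
\end{equation}

Let $Z(t)$ be the supremum of $|\E_G\la\phi,h_t\ra|$ over $\phi\in\cC_2\cap C^2$. We take expectations in \eqref{duhamel} for such a $\phi$. The martingale term vanishes, and the initial term is $O(\teps^{\,2})$. With $\widetilde\phi$ as in Step~2, the collision term is
\[
\la K\phi_s,h_s\otimes(\mu_s+f_s)\ra=\alpha_{t,s}^2\Big(2\la K\widetilde\phi,h_s\otimes f_s\ra+\la K\widetilde\phi,h_s\otimes h_s\ra\Big).
\]
By \eqref{gain}, the deterministic function $2\int K\widetilde\phi(\cdot,w)f_s(\dd w)$ lies in $\cC_2\cap C^2$. So the first term in the bracket has mean at most $Z(s)$ in absolute value. The second is bounded by $\|h_s\|_1^2$, because $|\partial_v\partial_wK\widetilde\phi|\le1$. In \eqref{rest} we write
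\[
(\kappa_s-\zeta(s))\la v\phi_s',\mu_s\ra=(\kappa_s-\zeta(s))\la v\phi_s',f_s\ra+(\kappa_s-\zeta(s))\la v\phi_s',h_s\ra .
\]
The first term has mean $O(\teps^{\,2})$ by \eqref{biasD}. Since $|(v\phi_s')'|\le C(1+|v|)$, so has the second, by Lemma~\ref{lem:current}, \eqref{quadbound} and the Cauchy--Schwarz inequality. Altogether
\[
Z(t)\le C\teps^{\,2}+2\int_0^te^{-2(t-s)}\alpha_{t,s}^2Z(s)\,\dd s ,
\]
and hence $Z\le C\teps^{\,2}$. Every $\phi\in\cD$ is the sum of an element of $\cC_2\cap C^2$ and an affine function of slope at most $1$ in absolute value. So \eqref{biasD} completes the proof of \eqref{stab3}.
\end{proof}

On bounded time intervals no moment is needed.

\begin{corollary}\label{cor:finite}
If $\V_0$ is deterministic and $G$ holds, then
\[
\E\,\W_1(\mu_t,f_t)\le Ce^t\Big(\W_1(\mu_0,f_0)+|U-1|+\sqrt{N^{-1}\log N}\Big).
\]
\end{corollary}
\begin{proof}
In Step~3 use only \eqref{crude}, the last bound in \eqref{mart} and the first inequality of Lemma~\ref{lem:current}. Then apply Lemma~\ref{lem:gronwall} with $a=8/\pi<3$.
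\end{proof}

\section{Pathwise comparison of two copies of the process}
\noindent
In this section the processes live on $\s_N$. We use the norm $|\V|_N^2=\frac1N\sum v_i^2$, also to define $\W_2$ for measures on $\s_N$.

\begin{proposition}\label{prop:contract}
Let $\V_t$ and $\V_t'$ start from two points of $\s_N$ and have the same collision times, pairs and angles. Then
\begin{equation}\label{identity}
|\V_t-\V_t'|_N^2=|\V_0-\V_0'|_N^2\,\exp\Big(-E\int_0^t(J_s+J_s')\,\dd s\Big).
\end{equation}
Moreover, with constants $C_1$ and $C_2$ that depend continuously on $E>0$,
\[
\big(\E|\V_t-\V_t'|_N^2\big)^{1/2}\le C_1e^{-(\gamma-C_2/N)t}\,|\V_0-\V_0'|_N .
\]
\end{proposition}
\begin{proof}
A common collision is an isometry. Between collisions,
\[
\frac{\dd}{\dd t}\,\V\cdot\V'=E(J+J')(N-\V\cdot\V').
\]
Since $N|\V-\V'|_N^2=2(N-\V\cdot\V')$, this proves \eqref{identity}.

Let $L(x)=(1+\zeta_*x)^{-2}$, which is smooth and positive on $[-1,1]$. As $E\zeta_*^2+2\zeta_*=E$, we have
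\[
\zeta_*(E-Ex^2-2x)=(\gamma-Ex)(1+\zeta_*x).
\]
By Taylor's formula and \eqref{Gamma}, the drift of $L(J)$ is therefore at most
\[
L'(J)(E-EJ^2-2J)+\frac3N\max L''\le\Big(2EJ-2\gamma+\frac{2C_2}N\Big)L(J),
\]
where $C_2=3\max L''/(2\min L)$. So $L(J_t)\exp\big(-2E\int_0^tJ+2(\gamma-C_2/N)t\big)$ is a supermartingale, and
\[
\E\exp\Big(-2E\int_0^tJ_s\,\dd s\Big)\le C_1^2e^{-2(\gamma-C_2/N)t},\qquad C_1=\frac{1+\zeta_*}{1-\zeta_*}.
\]
The same bound holds for $J'$. We conclude by applying the Cauchy--Schwarz inequality in \eqref{identity}.
\end{proof}

\begin{corollary}\label{cor:steady}
\emph{(a)} For $N\ge N_0(E)$, the process on $\s_N$ has a unique invariant law $\pi_N$. It is symmetric, and $\W_2(W_N(t),\pi_N)\le2C_1e^{-(\gamma-C_2/N)t}$ for every initial law on $\s_N$.

\emph{(b)} Equation \eqref{kinetic} has a stationary solution $f_\infty$ with unit energy such that $\W_1(f_t,f_\infty)\le Ce^{-\gamma t}$ whenever $\la v^2,f_0\ra\le1$.
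\end{corollary}
\begin{proof}
(a) Take $N_0\ge2C_2/\gamma$. For large $t$ the Markov semigroup is a strict contraction for $\W_2$, so Banach's theorem applies. Symmetry follows from uniqueness.

(b) Let $v_1,\dots,v_{N-1}$ be the means of the quantile function of $f_0$ over $N-1$ equal subintervals of $(0,1)$. By Jensen's inequality their squares sum to at most $N-1$, so we can choose $v_N$ such that $\V_0\in\s_N$. Then $\W_1(\mu_0,f_0)\to0$ as $N\to\infty$.

Do the same for a second datum $f_0'$. Since $\W_1(\mu_t,\mu_t')\le|\V_t-\V_t'|_N$, Proposition~\ref{prop:contract} and Corollary~\ref{cor:finite} give in the limit
\[
\W_1(f_t,f_t')\le Ce^{-\gamma t}.
\]
Comparing $\mu_t$ with both $f_t$ and $f_t'$ in Corollary~\ref{cor:finite} also gives $\W_1(f_t,f_t')\le Ce^t\,\W_1(f_0,f_0')$. The first bound, with $f_0'=f_s$, shows that $f_t$ converges to a limit $f_\infty$ with energy at most $1$, and that this limit does not depend on $f_0$. The second shows that $f_\infty$ is stationary. By Lemma~\ref{lem:kinetic} its energy equals $1$.
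\end{proof}

\section{Uniform propagation of chaos for the master equation (\ref{master})}
\noindent
Let $\la v^2,f_0\ra=1$, and let $\X$ have law $f_0^{\otimes N}$. We call $\V_0=\X$ the \emph{product data}. We call $\V_0=\X/\sqrt{U(\X)}$, with $\V_0=\one$ if $\X=0$, the \emph{projected data}. The latter lie on $\s_N$ and were used in \cite{ct2}. On $\R^k$ we define $\W_1$ with the cost $\sum_i|x_i-y_i|$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $E>0$, $\la v^2,f_0\ra=1$ and $M=\la v^4,f_0\ra<\infty$. There is a constant $C$, depending only on $E$, such that the following hold for both product and projected data, for all $N\ge2$, $1\le k\le N$ and $t\ge0$.
\begin{enumerate}
\item[(i)] $\E\,\W_1(\mu_t,f_t)^2\le CM/N$, and $\E\,\W_2(\mu_t,f_t)^2\le C\sqrt{MN^{-1}\log N}$.
\item[(ii)] $\W_1\big(f_k^N(t),f_t^{\otimes k}\big)\le Ck\sqrt{M/N}$.
\item[(iii)] For every $\phi\in C^2(\R^k)$ with bounded first and second derivatives,
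\[
\big|\la\phi,f_k^N(t)-f_t^{\otimes k}\ra\big|\le\frac{CM}N\Big(\sum_i\|\partial_i\phi\|_\infty+\sum_{i,j}\|\partial_i\partial_j\phi\|_\infty\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $M\ge1$. We may assume $M\le N$, since otherwise all the bounds follow from $\E U=1$.

\step1
We show that
\begin{equation}\label{initial}
\teps^{\,2}\le CM/N,\qquad\E\|h_0\|_2\le C\sqrt{MN^{-1}\log N}.
\end{equation}
Consider first the product data. Then $\E\la\phi,h_0\ra=0$, and $\E\la\chi,h_0\ra^2\le CM/N$ if $|\chi'|\le1+|v|$. In particular $\E(U-1)^2\le CM/N$. With $T(x)=f_0(\{|v|\ge|x|\})$ we have $\E H_0(x)^2\le T(x)/N$ and $\E|H_0(x)|\le2T(x)\le2M/x^4$. The first of these bounds gives
\[
\E\int(1+|x|)^3H_0(x)^2\,\dd x\le CM/N .
\]
By the Cauchy--Schwarz inequality, $\E\|h_0\|_\sigma^2\le CM/N$, and the region $|x|\le\sqrt N$ contributes at most $C\sqrt{MN^{-1}\log N}$ to $\E\|h_0\|_2$. By the second bound, the region $|x|>\sqrt N$ contributes at most $CM/N$.

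For the projected data, let $\nu$ be the empirical measure of $\X$, and let $u=U(\X)$. Then $m_4(0)\le4\la v^4,\nu\ra+N1_{\{u<1/2\}}$, which has mean at most $CM$. Moreover, $\|\mu_0-\nu\|_2\le C|u-1|$, and for $\phi\in\cD$,
\[
\la\phi,\mu_0-\nu\ra=-\tfrac12(u-1)\la v\phi',f_0\ra+O\big((u-1)^2+|u-1|\,|\la v\phi',\nu-f_0\ra|\big).
\]
For $|u-1|\le\frac12$ both statements follow from Taylor's formula in the dilation factor $u^{-1/2}$. For $|u-1|>\frac12$ they hold because $\|\mu_0-\nu\|_2\le C(1+u)\le C|u-1|$. Since $\E(u-1)=0$, \eqref{initial} now follows from the product case.

Theorem~\ref{thm:stab}, \eqref{wass} and \eqref{initial} prove (i).

\step2
We prove (ii) by a coupling of exchangeable vectors, as in \cite{hm}. Letting $N\to\infty$ in Lemma~\ref{lem:moment} and using (i) and Fatou's lemma gives
\begin{equation}\label{fmoment}
\la v^4,f_t\ra\le CM .
\end{equation}
Let $\mathbf Y$ have law $f_t^{\otimes N}$ and empirical measure $\nu$. By the computation in Step~1, $\E\,\W_1(\nu,f_t)\le C\sqrt{M/N}$. Pair the coordinates of $\V_t$ and $\mathbf Y$ by rank, and label the $N$ pairs by an independent uniform permutation. By symmetry, the two resulting vectors have laws $W_N(t)$ and $f_t^{\otimes N}$. In each pair the mean distance is $\E\,\W_1(\mu_t,\nu)\le C\sqrt{M/N}$. This proves (ii).

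\step3
We prove (iii), and omit the index $t$. By symmetry, $\la\phi,f_k^N\ra=\E\la\phi,\mu^{(k)}\ra$. Put $P_j=\mu^{(j)}\otimes\mu^{\otimes(k-j)}$, so that $P_1=\mu^{\otimes k}$ and $P_k=\mu^{(k)}$. Under $P_{j-1}$, the $j$-th sampled index equals any given earlier one with probability $1/N$. Hence
\[
\la\phi,P_{j-1}-P_j\ra=\frac1N\sum_{i<j}\la\phi^{ij}-\phi,P_j\ra ,
\]
where $\phi^{ij}$ is $\phi$ with $x_j$ replaced by $x_i$. The measure $P_j$ is invariant under the exchange of $x_i$ and $x_j$. So we may replace $\phi^{ij}-\phi$ by its symmetrization, which is half of a mixed second difference and is bounded by $\frac12\|\partial_i\partial_j\phi\|_\infty(x_i-x_j)^2$. This gives
\[
\E\big|\la\phi,\mu^{(k)}-\mu^{\otimes k}\ra\big|\le\frac2N\sum_{i<j}\|\partial_i\partial_j\phi\|_\infty .
\]
Next, telescoping twice,
\begin{align*}
\mu^{\otimes k}-f^{\otimes k}&=\sum_jf^{\otimes(j-1)}\otimes h\otimes f^{\otimes(k-j)}\\
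&\quad+\sum_{i<j}\mu^{\otimes(i-1)}\otimes h\otimes f^{\otimes(j-i-1)}\otimes h\otimes f^{\otimes(k-j)} .
\end{align*}
Test this against $\phi$. By \eqref{stab3}, the $j$-th term of the first sum has mean at most $C\teps^{\,2}(\|\partial_j\phi\|_\infty+\|\partial_j^2\phi\|_\infty)$ in absolute value. The term $(i,j)$ of the second sum is bounded by $\|\partial_i\partial_j\phi\|_\infty\|h\|_1^2$. Now (iii) follows from \eqref{stab1} and \eqref{initial}.
\end{proof}

Uniformity in time does not require any moment assumption.

\begin{theorem}\label{thm:general}
Let $E>0$. There is $\lambda=\lambda(E)>0$ such that, for every deterministic $\V_0$ with $U\le2$ and every $f_0$ with $\la v^2,f_0\ra\le1$,
\begin{equation}\label{holder}
\sup_{t\ge0}\E\,\W_1(\mu_t,f_t)\le C\Big(\W_1(\mu_0,f_0)+|U-1|+\frac1N\Big)^\lambda .
\end{equation}
Consequently, suppose that $W_N(0)$ is $f_0$-chaotic and that $U\to1$ in probability, which is automatic on $\s_N$. Then, for every $k$ and every bounded continuous $\phi$ on $\R^k$,
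\[
\lim_{N\to\infty}\ \sup_{t\ge0}\big|\la\phi,f_k^N(t)-f_t^{\otimes k}\ra\big|=0 .
\]
\end{theorem}
\begin{proof}
Let $\eta=\W_1(\mu_0,f_0)+|U-1|+N^{-1/3}$. The left hand side of \eqref{holder} is bounded, so we may assume that $\eta$ is small. Then $G$ holds and $N$ is large. Corollary~\ref{cor:finite} gives $\E\,\W_1(\mu_t,f_t)\le Ce^t\eta$.

For large times, let $\V'$ start from $\sqrt U\,\one$ and have the same collisions as $\V$, and let $f_0'=\delta_1$. After division by $\sqrt U$, both $\V$ and $\V'$ are processes on $\s_N$ with field $E/\sqrt U\in[E/2,2E]$. So Proposition~\ref{prop:contract} gives $\E\,\W_1(\mu_t,\mu_t')\le Ce^{-ct}$. By \eqref{stab1}, $\E\,\W_1(\mu_t',f_t')\le C\eta$. By Corollary~\ref{cor:steady}, $\W_1(f_t',f_t)\le Ce^{-\gamma t}$. Hence
\[
\E\,\W_1(\mu_t,f_t)\le C\min\{e^t\eta,\ e^{-ct}+\eta\}\le C\eta^{c/(1+c)},
\]
which proves \eqref{holder}.

If $W_N(0)$ is $f_0$-chaotic, then $\mu_0\to f_0$ weakly in probability \cite[Proposition 2.2]{sznitman}. Since $U\to1$, the convergence also holds for $\W_1$, and $\la v^2,f_0\ra\le1$. Applying \eqref{holder} conditionally on $\V_0$ gives $\sup_t\E\min\{1,\W_1(\mu_t,f_t)\}\to0$. The measures $\mu_t^{(k)}$ and $\mu_t^{\otimes k}$ differ by at most $k^2/N$ in total variation, so the claim follows for bounded Lipschitz $\phi$. The general case follows by approximation, because the second moments are bounded uniformly in $t$ on $\{U\le2\}$.
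\end{proof}

\begin{remark}
The field is essential in Theorem~\ref{thm:general}. Take $E=0$, and give all the energy to one randomly chosen particle. These data are $\delta_0$-chaotic, and $f_t=\delta_0$ for all $t$. However, $W_N(t)$ tends to the uniform measure on $\s_N$, whose marginals are nearly Gaussian.
\end{remark}

\begin{theorem}\label{thm:steady}
Let $E>0$ and $N\ge N_0(E)$. The estimates \emph{(i)--(iii)} of Theorem~\ref{thm:main} hold, with $M=1$, when $W_N(t)$ and $f_t$ are replaced by $\pi_N$ and $f_\infty$. Moreover, for every initial law on $\s_N$, chaotic or not,
\[
\E\,\W_1(\mu_t,f_\infty)\le C\big(e^{-\gamma t}+N^{-1/2}\big),\qquad t\ge0 .
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $f_0=\delta_1$ and $\V_0=\one\in\s_N$, and let $t\to\infty$. By Corollary~\ref{cor:steady} and \eqref{fmoment}, $W_N(t)\to\pi_N$ and $f_t\to f_\infty$ in $\W_2$. This proves the first claim.

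Coupling an arbitrary process with a stationary one gives $\E\,\W_1(\mu_t,f_\infty)\le Ce^{-(\gamma-C_2/N)t}+CN^{-1/2}$. The first term is at most $Ce^{-\gamma t}$ for $t\le N$, and at most $Ce^{-\gamma N/2}\le CN^{-1/2}$ for $t\ge N$.
\end{proof}

\section{Optimality of the estimates}
\noindent
The rates $N^{-1/2}$ and $1/N$ are attained for all data on the sphere.

\begin{proposition}
For every symmetric initial law on $\s_N$ and every $f_0$ with $\la v^2,f_0\ra\le1$,
\[
\inf_{t\ge1}\E\,\W_1(\mu_t,f_t)^2\ge\frac cN,\qquad\liminf_{t\to\infty}\,\la v,f_t-f_1^N(t)\ra\ge\frac cN .
\]
\end{proposition}
\begin{proof}
Here $U=1$. By \eqref{eqD} and \eqref{Gamma}, $\frac{\dd}{\dd t}\E D^2\ge-4(1+E)\E D^2+2/N$. So $\E D_t^2\ge c/N$ for $t\ge1$, and the first claim follows from $|D_t|\le\W_1(\mu_t,f_t)$. For the second, \eqref{meanD} gives
\[
\E D_t=e^{-2t}\alpha_{t,0}^2\,\E D_0-E\int_0^te^{-2(t-s)}\alpha_{t,s}^2\,\E D_s^2\,\dd s .
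\]
For $t\ge2$ this is at most $Ce^{-2t}-c/N$.
\end{proof}

\begin{remark}
The logarithm in Theorem~\ref{thm:main}(i) is needed already for product data at $t=0$. For large $N$ let $L=\lfloor\frac18\log_2N\rfloor$. Give mass $16^{-n}/L$ to $2^n$ for $1\le n\le L$, and put the remaining mass at the point of $[0,1]$ that makes the energy $1$. Then $M\le2$. Every transport plan must carry mass $|H_0(2^{n-1})|$ across the gap $(2^{n-1},2^n)$. By the mean deviation of the binomial law, this mass has mean at least $c4^{-n}(LN)^{-1/2}$. Hence $\E\,\W_2(\mu_0,f_0)^2\ge\sum_n4^{n-1}\E|H_0(2^{n-1})|\ge c\sqrt{L/N}$.
\end{remark}

Next we show that the moment hypothesis cannot be weakened.

\begin{proposition}
Let $\la v^2,f_0\ra=1$. If the product data satisfy $\sup_t\E\,\W_1(\mu_t,f_t)=O(N^{-1/2})$, then $\la v^4,f_0\ra<\infty$.
\end{proposition}
\begin{proof}
Fix $\V_0\ne0$. The drift of $J$ is $p(J)$, where $p(x)=E-Ex^2/U-2x$. Since $J$ is bounded, the time average of $\E[p(J_t)\,|\,\V_0]$ tends to zero. We have $Up(\zeta_*)=E\zeta_*^2(U-1)$ and $U|p(J)-p(\zeta_*)|\le C(1+U)|J-\zeta_*|$. Therefore
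\[
\frac{|U-1|}{1+U}\le C\liminf_{T\to\infty}\frac1T\int_0^T\E\big[|J_t-\zeta_*|\,\big|\,\V_0\big]\,\dd t .
\]
This also holds for $\V_0=0$. By Fatou's lemma, $\zeta(t)\to\zeta_*$ and the hypothesis, the left hand side has mean $O(N^{-1/2})$. So the variables $\sqrt N(U-1)$ are tight.

The rest is the classical converse of the central limit theorem. Let $\psi$ be the characteristic function of $X_1^2$. By tightness there is $s>0$ with $|\psi(s/\sqrt N)|^N\ge\frac12$ for all $N$. Then
\[
N\,\E\Big[1-\cos\frac{s(X_1^2-X_2^2)}{\sqrt N}\Big]=N\big(1-|\psi(s/\sqrt N)|^2\big)\le2\log2 .
\]
Fatou's lemma gives $\E(X_1^2-X_2^2)^2<\infty$, and so $\E X_1^4<\infty$.
\end{proof}

For Lipschitz test functions, the class used in \cite{cmw}, the rate in Theorem~\ref{thm:main}(ii) is sharp even for $k=1$.

\begin{proposition}
Let $\V_0=\one$ and $f_0=\delta_1$. There is $t=t(E)>0$ such that $\W_1(f_1^N(t),f_t)\ge c/\sqrt N$ for all large $N$.
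\end{proposition}
\begin{proof}
Let $t\le1$, $N\ge1/t$ and $\ell=t^{3/2}N^{-1/2}$. The constants below do not depend on $t$ or $N$, and $G$ holds surely. Put $x_s=S_{s,0}1$, and let $y$ solve $y'=E(1-Jy)$ with $y_0=1$. Then $f_t(\{x_t\})\ge1-2t$. Also, $v_1(t)=y_t$ unless particle $1$ has collided, which has probability at most $2t$.

By \eqref{eqD} and \eqref{Gamma}, $\nm{D_s}\le C\sqrt{s/N}$ and $\nm{D_s-B_s}\le Cs^{3/2}/\sqrt N$ for $s\le1$. Since $(y-x)'=-EJ(y-x)-ExD$ and $x_s=1+O(s)$, we get
\[
\nm{y_t-x_t+E\,\Xi}\le Ct\ell,\qquad\text{where }\ \Xi=\int_0^tB_s\,\dd s=\int_0^t(t-s)\,\dd B_s .
\]
By \eqref{Gamma}, the predictable quadratic variation of $\Xi$ lies between $\frac23\ell^2$ and $2\ell^2$. By Lemma~\ref{lem:moment}, the fourth powers of its jumps have expected sum at most $Ct^5/N^3\le C\ell^4$. Thus $\E\,\Xi^2\ge\frac23\ell^2$, and $\E\,\Xi^4\le C\ell^4$ by the Burkholder--Davis--Gundy inequality. The Paley--Zygmund inequality gives $\E\min\{E|\Xi|,\ell\}\ge c\ell$.

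For the $1$-Lipschitz function $\phi(v)=\min\{|v-x_t|,\ell\}$ we conclude that $\la\phi,f_1^N(t)\ra\ge(c-Ct)\ell$, while $\la\phi,f_t\ra\le2t\ell$. It remains to fix $t$ small.
\end{proof}

Finally, one might hope that for smooth data Theorem~\ref{thm:main}(iii) holds with $\|\phi\|_\infty$ on the right hand side. For strong fields it does not. The reason is the singularity of $f_\infty$, found in \cite{ww1}, which the fluctuations of the current smear out.

\begin{proposition}\label{prop:tv}
Suppose that $\gamma>4$ and that $N$ is large, depending on $E$. For every symmetric initial law on $\s_N$ and every $f_0$ with $\la v^2,f_0\ra\le1$,
\[
\liminf_{t\to\infty}\|f_1^N(t)-f_t\|_{TV}\ge cN^{-4/(\gamma-4)} .
\]
\end{proposition}
\noindent
In particular, the uniform $1/N$ bound fails for $\gamma>8$, and no fixed power of $N$ works for all $E$. We do not claim that this exponent is sharp.
\begin{proof}
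Total variation is lower semicontinuous under weak convergence. By Corollary~\ref{cor:steady} it suffices to compare the first marginal of $\pi_N$ with $f_\infty$. Let $v_*=1/\zeta_*>1$ and $I=[v_*-\ell,v_*+\ell]$, where $0<\ell\le1$.

For $f_\infty$ the characteristics are $S_{t,s}v=v_*+e^{-\gamma(t-s)}(v-v_*)$, and $Q^+(f_\infty)$ gives mass at least $3/4$ to $[-2,2]$. Letting $t\to\infty$ in \eqref{mild}, we find
\begin{equation}\label{singular}
f_\infty(I)\ge\tfrac34\Big(\frac\ell{2+v_*}\Big)^{2/\gamma}.
\end{equation}

We turn to $\pi_N$. For $0<\delta\le\frac14$, take $\phi\in C^1$ with $1_{[-\delta,\delta]}\le\phi'\le1_{[-2\delta,2\delta]}$. Its oscillation is at most $4\delta$, so stationarity gives $E\,\la(1-Jv_1)\phi'(v_1),\pi_N\ra\le8\delta$. Hence $\pi_N(|v_1|\le\delta)\le C\delta$, and $\la|v_1|^{-1/2},\pi_N\ra\le C$.

Decomposing at the last collision shows that $\pi_N$ is the law of the following vector. Take $\V\sim\pi_N$, apply one random collision $R_{ij}(\theta)$, and then follow \eqref{flow} for an independent time $\tau$, exponentially distributed with rate $N$. Let $\widetilde v_1$ and $\widetilde J$ be the values just after the collision. Solving \eqref{flow}, the final velocity of particle $1$ is
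\[
\frac{\widetilde v_1+\sinh E\tau+(\cosh E\tau-1)\widetilde J}{\cosh E\tau+\widetilde J\sinh E\tau},
\]
and the denominator lies in $(0,e^{E\tau}]$. Put $\xi=\cosh E\tau-1-v_*\sinh E\tau$, so that $|\xi|\ge(v_*-1)E\tau$. If the final velocity is in $I$, then $\widetilde v_1+\xi\widetilde J$ lies in an interval of length $2\ell e^{E\tau}$ that does not depend on $\theta$.

As a function of $\theta$, the quantity $\widetilde v_1+\xi\widetilde J$ is a constant plus a sinusoid. Whether or not $1\in\{i,j\}$, its amplitude is at least $|\xi|(v_i^2+v_j^2)^{1/2}/N\ge c\tau|v_i|/N$. A sinusoid of amplitude $A$ falls in a given interval of length $l$ with probability at most $C\sqrt{l/A}$. Therefore, for $N\ge E$,
\[
\pi_N(v_1\in I)\le C\sqrt{\ell N}\ \E\big[\tau^{-1/2}e^{E\tau/2}\big]\,\la|v_1|^{-1/2},\pi_N\ra\le CN\sqrt\ell .
\]
Take $\ell$ to be a small multiple of $N^{-2\gamma/(\gamma-4)}$. Then this bound is at most half of the right hand side of \eqref{singular}, and the proposition follows.
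\end{proof}

\end{document}
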